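\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}

\begin{document}

\title[Two-sided bounds for the Alexandrov-Fenchel deficit]{Two-sided bounds for the Alexandrov-Fenchel deficit via integral formulas and projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwong and Wei bounded the Alexandrov-Fenchel deficit of a hypersurface by an integral of its Newton tensor. Their integral can exceed the deficit by an arbitrarily large factor. We place their identity in a larger family and show that one member of the family determines the deficit of every convex hypersurface up to a factor depending only on the dimension. This rests on a weighted $L^2$ stability estimate for any three consecutive quermassintegrals, which needs no bound on curvature or eccentricity. As applications, we prove a converse to the inequality of Kwong and Wei and a Hurwitz-type inequality for every index, both with the optimal order of dependence on the diameter. We also obtain $L^2$ stability of the Alexandrov-Fenchel inequality for arbitrary full-dimensional reference bodies, strengthening the $L^1$ estimate of Xiong and Zou.
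\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A geometric inequality becomes more useful once the gap between its two sides can be measured. For the isoperimetric inequality in the plane, Bonnesen's inequality estimates this gap from below and Hurwitz's inequality estimates it from above. Estimates of both kinds have been studied for the Alexandrov-Fenchel inequalities. In this paper we construct a single boundary integral which does both jobs, with constants depending only on the dimension.

Let $\Sigma=\partial\Omega$ be a smooth closed hypersurface in $\R^{n+1}$, with position vector $X$, outward unit normal $\nu$, shape operator $A$, normalized mean curvatures $H_j$ and Newton tensors $T_j$. Its quermassintegrals are
\[
I_{-1}=(n+1)|\Omega|,\qquad I_j=\int_\Sigma H_j\,d\mu\quad(0\le j\le n).
\]
Fix $1\le k\le n$. When $I_k>0$, put
\[
\D_k=\frac{I_{k-1}^2-I_kI_{k-2}}{I_k},\qquad \rho=\frac{I_{k-1}}{I_k}.
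\]
The Alexandrov-Fenchel inequality \cite[\S7.3]{Sch} gives $\D_k\ge0$ for convex $\Omega$. For a point $p\in\R^{n+1}$ and a tangent vector field $Y$, we write
\[
u_p=\langle X-p,\nu\rangle,\qquad u=u_0,\qquad
E_k(Y)=\frac1{k\binom nk}\int_\Sigma T_{k-1}\circ A(Y,Y)\,d\mu ,
\]
and we denote tangential components by a superscript $T$. Our starting point is the following result of Kwong and Wei.

\begin{thmA}[{\cite[Theorem 1.1]{KW}}]
If $H_k\ge0$, then for every $p\in\R^{n+1}$,
\[
\D_k+\int_\Sigma(u_p-\rho)^2H_k\,d\mu=E_k\big((X-p)^T\big).
\]
In particular, $\D_k\le E_k((X-p)^T)$.
\end{thmA}

When $k<n$, this bound need not have the right order of magnitude. On a capped cylinder of radius $1$ and length $L$, the deficit grows like $L$, whereas the integral grows at least like $L^2$ for every choice of $p$ (Section \ref{sec sharp}). Our main result removes this loss by correcting the vector field.

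\begin{theorem}\label{thm main}
Let $\Sigma=\partial\Omega$ be a smooth closed hypersurface in $\R^{n+1}$ with $I_k>0$. For $p\in\R^{n+1}$ and $t>-\min_\Sigma u$, let
\[
Y_{p,t}=(X-p)^T-\frac{u_p-\rho}{u+t}\,X^T .
\]

(i). We have
\begin{equation}\label{eq identity}
\D_k+\int_\Sigma\frac{(u_p-\rho)^2}{u+t}\,(H_{k-1}+tH_k)\,d\mu=E_k(Y_{p,t}).
\end{equation}
Hence $\D_k\le E_k(Y_{p,t})$ whenever $H_{k-1}+tH_k\ge0$. If $H_{k-1}+tH_k>0$, equality holds exactly for the spheres centered at $p$.

(ii). If $\Omega$ is convex and the origin is its centroid, then
\begin{equation}\label{eq two sided}
\frac1{C_n}\min_pE_k(Y_{p,\rho})\le\D_k\le\min_pE_k(Y_{p,\rho}),
\end{equation}
where $C_n$ depends only on $n$.
\end{theorem}

Theorem A is the limit $t\to\infty$ of \eqref{eq identity}. The function $p\mapsto E_k(Y_{p,\rho})$ is a quadratic polynomial, so the optimal $p$ is found by solving a linear system. Schematically, the theorem says that
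\[
\boxed{\quad\text{deficit}+\text{distance}^2=\text{integral}\le C_n\cdot\text{deficit}.\quad}
\]

The main work is the last inequality. It is a stability estimate, and it holds without smoothness. Below, $h_K$ is the support function of a convex body $K$, and $S_j$ is its $j$-th area measure. For smooth $\partial K$, the measure $S_j$ is the image of $H_{n-j}\,d\mu$ under the Gauss map. In general, $I_j$ is the total mass of $S_{n-j}$ for $j\ge0$.

\begin{theorem}\label{thm stab}
Let $K\subset\R^{n+1}$ be a convex body with nonempty interior and centroid $0$, and let $1\le k\le n$. There is $p\in\R^{n+1}$ such that
\begin{equation}\label{eq stab}
\int_{\Sp^n}\frac{\big(h_K(x)-\langle p,x\rangle-\rho\big)^2}{h_K(x)+\rho}\,d\big(S_{n-k+1}+\rho S_{n-k}\big)(x)\le C_n\,\D_k .
\end{equation}
\end{theorem}

For $k<n$, the deficit vanishes on the convex hull of a ball and any point. Thus a small deficit does not force $K$ to be close to a ball, and it does not even bound the ratio of circumradius to inradius. This is the obstacle to a constant depending only on $n$.

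As a first application, we determine how much can be lost in Theorem A.

\begin{corollary}\label{cor converse}
Let $\Sigma$ be a smooth closed convex hypersurface of diameter $d$. Then
\[
c_n\,\frac\rho d\,\min_pE_k\big((X-p)^T\big)\le\D_k\le\min_pE_k\big((X-p)^T\big),
\]
where $c_n>0$ depends only on $n$.
\end{corollary}

A different upper bound, extending Hurwitz's inequality, was found by Kwong, Parkins and Wheeler \cite[Theorem 2]{KPW} for the top index. With the convention $H_{-1}=u$, let
\[
\mathcal N_k=\int_\Sigma\frac{H_{k-1}^2-H_kH_{k-2}}{H_k}\,d\mu .
\]
They proved that $\D_n\le\frac n{2(n+1)}\mathcal N_n$ for strictly convex $\Sigma$. For general $k$, the Cauchy-Schwarz inequality gives $\D_k\le\mathcal N_k$. Our second application improves this for every index.

\begin{corollary}\label{cor hurwitz}
Let $\Sigma$ be a smooth closed convex hypersurface of diameter $d$ with $H_k>0$. Then
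\[
\D_k\le\Big(1-c_n\frac\rho d\Big)\mathcal N_k .
\]
\end{corollary}

For each $1\le k\le n-1$, the factor $\rho/d$ has the optimal order in both corollaries (Proposition \ref{prop sharp}). We do not determine the best values of $c_n$ and $C_n$.

\begin{remark}
We compare these results with earlier lower bounds for the deficit and indicate the ideas we borrow.
\begin{itemize}
\item For $k=n$, stability in $L^2(\Sp^n)$ is a classical consequence of expansion in spherical harmonics \cite[Chapter 5]{Gro}. For this index the two corollaries are already known, with better constants.
\item Shenfeld and van Handel proved a weak stability theorem for Minkowski's quadratic inequality \cite[\S6]{SvH22}. In our setting it applies to $k=1$ and controls the distance with respect to $S_n$, but not $S_{n-1}$. In \cite[\S\S8, 14]{SvH23} they characterized the bodies with $\D_k=0$ for all $k$, extending a theorem of Bol \cite{Bol}. Their proof projects onto hyperplanes and glues the resulting linear functions. Section \ref{sec ellipsoid} is a quantitative form of that gluing argument.
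\item Xiong and Zou \cite{XZ} recently characterized equality in the general Alexandrov-Fenchel inequality. Their Theorem 1.2 is the closest quantitative result to ours that we know. For reference bodies lying between concentric balls of radii $1$ and $R$, it bounds $L^1$ distances with respect to mixed area measures, with a constant growing like a high power of $R$. The distance in Theorem A is an $L^2$ distance. In Theorem \ref{thm L2} we combine their replacement argument with a trace inequality to reach $L^2$ in the same generality. Theorem \ref{thm stab} then eliminates $R$ for quermassintegrals.
\end{itemize}
\end{remark}

Section \ref{sec prelim} collects the facts we use and proves the trace inequality. The identity \eqref{eq identity} is derived in Section \ref{sec identity}. Section \ref{sec L2} contains the two $L^2$ estimates for mixed volumes. In Section \ref{sec bounds} we deduce Theorems \ref{thm stab} and \ref{thm main}(ii) and the corollaries, and we discuss sharpness. Section \ref{sec general} gives a two-sided bound for general mixed volumes.

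\section{Preliminaries}\label{sec prelim}

\subsection{Weighted Minkowski formula}
The Newton tensors are given by $T_0=\mathrm{Id}$ and $T_j=\binom njH_j\,\mathrm{Id}-A\circ T_{j-1}$. They are symmetric and commute with $A$. For $\psi\in C^1(\Sigma)$, the weighted Minkowski formula \cite[Proposition 1]{KLP} with origin $p$ reads
\begin{equation}\label{eq mink}
\int_\Sigma\psi\,(u_pH_k-H_{k-1})\,d\mu=\frac1{k\binom nk}\int_\Sigma\big\langle T_{k-1}(X-p)^T,\nabla\psi\big\rangle\,d\mu .
\end{equation}
We also use $\nabla u_p=A(X-p)^T$ and the classical formulas $\int_\Sigma u_pH_j\,d\mu=I_{j-1}$, $0\le j\le n$.

\subsection{Mixed volumes}
We work in $\R^N$, $N\ge2$, with unit ball $B$. A convex body is a nonempty compact convex set. Functions on $\Sp^{N-1}$ are extended to be positively $1$-homogeneous. We write $\ell_v=\langle v,\cdot\rangle$ and $\bar v=[-v,v]$, so that $h_{\bar v}=|\ell_v|$. The symbol $K[i]$ stands for $i$ copies of $K$.

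We let $V$ denote \emph{$N$ times} the usual mixed volume, so that
\[
V(K,K_1,\dots,K_{N-1})=\int_{\Sp^{N-1}}h_K\,dS_{K_1,\dots,K_{N-1}},
\]
where $S_{K_1,\dots,K_{N-1}}\ge0$ is the mixed area measure. Both $V$ and $S$ are symmetric, multilinear, translation invariant and (weakly) continuous, and $V$ is monotone under inclusion. They extend multilinearly to the space $\mathcal H$ of differences of support functions, which contains $C^\infty(\Sp^{N-1})$, and they vanish when one argument is linear. We need the following further facts; see \cite[Chapters 5 and 7]{Sch}, \cite{SvH19} and \cite[Lemma 3.11]{SvH23}. Throughout, $\K$ is an $(N-2)$-tuple of convex bodies.

\begin{enumerate}
\item[(V1)] If $\Phi$ is a symmetric positive definite matrix, then $h_{\Phi K}=h_K\circ\Phi$, and for continuous $1$-homogeneous $\psi$,
\[
\int\psi\circ\Phi\,dS_{\Phi K_1,\dots,\Phi K_{N-1}}=\det\Phi\int\psi\,dS_{K_1,\dots,K_{N-1}} .
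\]
\item[(V2)] For a unit vector $e$ and $N\ge3$, the quantities $V(\bar e,\dots)$ and $S_{\bar e,\dots}$ are $\frac2{N-1}$ times the corresponding quantities in $e^\perp$ for the projections of the remaining bodies. If $w_1,\dots,w_s$ are independent and $e_1,\dots,e_s$ is an orthonormal basis of their span, then
\[
V(\bar w_1,\dots,\bar w_s,\dots)=|w_1\wedge\dots\wedge w_s|\,V(\bar e_1,\dots,\bar e_s,\dots).
\]
\item[(V3)] (Alexandrov-Fenchel inequality.) If $f\in\mathcal H$ and $Z$ is a convex body, then $V(f,Z,\K)^2\ge V(f,f,\K)V(Z,Z,\K)$.
\item[(V4)] Suppose the bodies in $\K$ are of class $C^\infty_+$, that is, smooth with positive curvature. There is a smooth positive definite tensor $\mathsf T_\K$ on $\Sp^{N-1}$ such that, for smooth $f,g$ and with $d\theta$ the spherical measure,
\begin{align*}
dS_{f,\K}&=\operatorname{tr}\big(\mathsf T_\K(\nabla^2f+f\,\mathrm{Id})\big)\,d\theta,\\
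V(f,g,\K)&=\int\big(fg\operatorname{tr}\mathsf T_\K-\mathsf T_\K(\nabla f,\nabla g)\big)\,d\theta .
\end{align*}
If $\K=(P,\K')$, Alexandrov's inequality for mixed discriminants gives the pointwise bound
\[
\frac{dS_{f,f,\K'}}{dS_{P,P,\K'}}\le\Big(\frac{dS_{f,P,\K'}}{dS_{P,P,\K'}}\Big)^2 .
\]
\end{enumerate}

For a convex body $Z$ with $V(Z,Z,\K)>0$, we define
\[
\Q_{Z,\K}(f)=\frac{2V(f,Z,\K)^2}{V(Z,Z,\K)}-V(f,f,\K),\qquad f\in\mathcal H .
\]
The next lemma is a standard consequence of (V3); compare \cite[Lemma 2.8]{XZ}.

\begin{lemma}\label{lem CS}
For $f\in\mathcal H$ and any convex body $L$,
\begin{equation}\label{eq CS}
|V(f,f,\K)|\le\Q_{Z,\K}(f),\qquad V(f,L,\K)^2\le\frac{2V(L,Z,\K)^2}{V(Z,Z,\K)}\,\Q_{Z,\K}(f).
\end{equation}
If also $V(L,L,\K)>0$, then
\begin{equation}\label{eq change}
\Q_{L,\K}(f)\le\Big(1+\frac{4V(L,Z,\K)^2}{V(L,L,\K)V(Z,Z,\K)}\Big)\Q_{Z,\K}(f).
\end{equation}
\end{lemma}

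\begin{proof}
The quadratic forms $q_1(f)=V(f,Z,\K)^2/V(Z,Z,\K)$ and $q_2(f)=q_1(f)-V(f,f,\K)$ are nonnegative by (V3). Their difference is $V(f,f,\K)$ and their sum is $\Q_{Z,\K}(f)$. The Cauchy-Schwarz inequality therefore gives $V(f,g,\K)^2\le\Q_{Z,\K}(f)\Q_{Z,\K}(g)$. Taking $g=f$ and $g=h_L$ proves \eqref{eq CS}. Inserting \eqref{eq CS} in the definition of $\Q_{L,\K}$ proves \eqref{eq change}.
\end{proof}

\subsection{A trace inequality}
In the setting of (V4), we have Picone's classical identity: for smooth $g$ and smooth $\phi>0$,
\begin{equation}\label{eq picone}
V\Big(\frac{g^2}\phi,\phi,\K\Big)-V(g,g,\K)=\int\phi^2\,\mathsf T_\K\Big(\nabla\frac g\phi,\nabla\frac g\phi\Big)d\theta\ge0 .
\end{equation}
Indeed, the zeroth order terms cancel and the gradient terms form a square. Taking $\phi$ to be a \emph{difference} of support functions lets us compare $L^2$ norms for two mixed area measures, even when these are mutually singular.

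\begin{lemma}\label{lem trace}
Let $L,M$ be convex bodies with $0\in\operatorname{int}M$ and $0\in L\subset\beta M$, where $\beta>0$. For every $\K$ and every $g\in\mathcal H$,
\[
\int\frac{g^2}{h_M}\,dS_{L,\K}\le2\beta\Big(2\int\frac{g^2}{h_M}\,dS_{M,\K}-V(g,g,\K)\Big).
\]
\end{lemma}

\begin{proof}
By approximation, we may assume that $g$ is smooth and that all the bodies are $C^\infty_+$. The function $\phi=2\beta h_M-h_L$ satisfies $\beta h_M\le\phi\le2\beta h_M$. By \eqref{eq picone},
\begin{align*}
V(g,g,\K)&\le2\beta\int\frac{g^2}\phi\,dS_{M,\K}-\int\frac{g^2}\phi\,dS_{L,\K}\\
&\le2\int\frac{g^2}{h_M}\,dS_{M,\K}-\frac1{2\beta}\int\frac{g^2}{h_M}\,dS_{L,\K}.\qedhere
\end{align*}
\end{proof}

\section{An integral identity involving two base points}\label{sec identity}

We obtain \eqref{eq identity} by applying the weighted Minkowski formula once about $p$ and once about the origin. For $p=0$, the integral $E_k(Y_{p,t})$ is of the type considered in \cite[Proposition 4.1]{KW}. Our proof of the lower bound in \eqref{eq two sided} uses the freedom to choose the two points separately.

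\begin{proof}[Proof of Theorem \ref{thm main}(i)]
Write
\[
f=u_p-\rho,\qquad s=\frac f{u+t},\qquad\xi=(X-p)^T,\qquad\mathcal T=\frac{T_{k-1}\circ A}{k\binom nk}.
\]
The classical Minkowski formulas give
\begin{equation}\label{eq moments}
\int_\Sigma fH_k\,d\mu=0,\qquad\int_\Sigma fH_{k-1}\,d\mu=I_{k-2}-\rho I_{k-1}=-\D_k .
\end{equation}
Hence \eqref{eq mink} with $\psi=f$ yields
\begin{equation}\label{eq first}
\int_\Sigma\mathcal T(\xi,\xi)\,d\mu=\int_\Sigma f\big((f+\rho)H_k-H_{k-1}\big)d\mu=\int_\Sigma f^2H_k\,d\mu+\D_k ,
\end{equation}
which is the identity of Theorem A. Next, apply \eqref{eq mink} about the origin with $\psi=f^2/(u+t)$. Since $\nabla\psi=2sA\xi-s^2AX^T$, we get
\begin{align*}
\int_\Sigma\big(2s\,\mathcal T(\xi,X^T)-s^2\,\mathcal T(X^T,X^T)\big)d\mu
&=\int_\Sigma\frac{f^2}{u+t}(uH_k-H_{k-1})\,d\mu\\
&=\int_\Sigma f^2H_k\,d\mu-\int_\Sigma\frac{f^2}{u+t}(H_{k-1}+tH_k)\,d\mu .
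\end{align*}
Subtracting this from \eqref{eq first} proves \eqref{eq identity}, because $Y_{p,t}=\xi-sX^T$.

If $H_{k-1}+tH_k>0$, then $\D_k=E_k(Y_{p,t})$ if and only if $u_p\equiv\rho$. This holds for spheres centered at $p$. Conversely, $|X-p|=|u_p|$ at the maximum and minimum points of $|X-p|$, so $u_p\equiv\rho$ forces $|X-p|$ to be constant.
\end{proof}

\section{$L^2$ stability for mixed volumes}\label{sec L2}

In this section, $c$ and $C$ are positive constants which depend only on $N$ and $R$ and may change from line to line.

\subsection{Results for bodies of bounded eccentricity}

\begin{theorem}\label{thm L2}
Let $\K=(K_1,\dots,K_{N-2})$, where $B\subset K_i\subset RB$. For every $f\in\mathcal H$,
\begin{equation}\label{eq L2}
\min_v\int(f-\ell_v)^2\,dS_{B,\K}\le C\,\Q_{B,\K}(f).
\end{equation}
\end{theorem}

The induction scheme below and the estimate \eqref{eq replace} follow Xiong and Zou \cite{XZ}. Lemma \ref{lem trace} is what allows the induction to close in $L^2$.

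\begin{proof}
We have $\int|\ell_v|\,dS_{B,\K}=V(\bar v,B,\K)\ge c|v|$, so the form $v\mapsto\int\ell_v^2\,dS_{B,\K}$ is positive definite. Both sides of \eqref{eq L2} therefore pass to the limit under approximation of the bodies, and we may assume that $f$ is smooth and the $K_i$ are $C^\infty_+$.

We use induction on the number of $K_i$ different from $B$. If there are none, then $V(f,f,\K)=\int(f^2-\frac1{N-1}|\nabla f|^2)\,d\theta$. On spherical harmonics of degree at least $2$ we have $-\Delta\ge2N$, so \eqref{eq L2} holds with $C=1$.

Now let $\K=(P,\K')$, and suppose that \eqref{eq L2} holds for $\K_0=(B,\K')$. Put $d\tau=h_P^{-1}dS_{P,\K}$ and define an operator $\mathcal L$ by $dS_{g,\K}=(\mathcal Lg)\,d\tau$. By (V4), $\mathcal L$ is elliptic and symmetric in $L^2(\tau)$, with quadratic form $V(g,g,\K)$. Its spectrum is discrete and bounded above. Moreover $\mathcal Lh_P=h_P$ and $\mathcal L\ell_v=0$. Let $W$ be the orthogonal complement of $h_P$ and the linear functions. Let $-\lambda$ be the largest eigenvalue on $W$, with eigenfunction $\psi$ normalized by $\int\psi^2d\tau=1$. By (V3), $\lambda\ge0$.

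We claim that $\lambda\ge c$, and for this we may assume $\lambda\le1$. The pointwise inequality in (V4) gives $dS_{\psi,\psi,\K'}\le\lambda^2h_P^{-1}\psi^2\,d\tau$. Integrating the function $h_P-1\in[0,h_P]$ against both sides, we find $V(\psi,\psi,\K)-V(\psi,\psi,\K_0)\le\lambda^2$. Thus
\begin{equation}\label{eq replace}
-V(\psi,\psi,\K_0)\le\lambda+\lambda^2\le2\lambda .
\end{equation}
Also $|V(\psi,P,\K_0)|=|V(\psi,B,\K)|=\lambda|\int\psi\,d\tau|\le C\lambda$. It follows that $\Q_{P,\K_0}(\psi)\le C\lambda$, and so $\Q_{B,\K_0}(\psi)\le C\lambda$ by \eqref{eq change}. The induction hypothesis gives a function $g=\psi-\ell_v$ with $\int g^2dS_{B,B,\K'}\le C\lambda$. We apply Lemma \ref{lem trace} with $(L,M)=(P,B)$, first to $\K_0$ and then to $\K$:
\begin{align*}
\int g^2dS_{P,B,\K'}&\le2R\Big(2\int g^2dS_{B,B,\K'}+2\lambda\Big)\le C\lambda,\\
\int g^2dS_{P,P,\K'}&\le2R\Big(2\int g^2dS_{B,P,\K'}+\lambda\Big)\le C\lambda .
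\end{align*}
Since $\psi$ is orthogonal to $\ell_v$ and $h_P\ge1$, we conclude that $1\le\int g^2d\tau\le C\lambda$. This proves the claim.

Finally, decompose $f=ah_P+\ell_v+w$ with $w\in W$. By the claim,
\[
\int(f-\ell_v)^2d\tau=a^2V(P,P,\K)+\int w^2d\tau\le C\big(a^2V(P,P,\K)-V(w,w,\K)\big)=C\Q_{P,\K}(f).
\]
Lemma \ref{lem trace} with $(L,M)=(B,P)$, together with \eqref{eq CS}, now gives $\int(f-\ell_v)^2dS_{B,\K}\le C\Q_{P,\K}(f)$. An application of \eqref{eq change} completes the induction.
\end{proof}

\subsection{Results for degenerating ellipsoids}\label{sec ellipsoid}
A linear map which makes a long body round turns the unit ball into a thin ellipsoid. We therefore need an estimate which stays uniform when some of the reference bodies collapse. The hypothesis on $Z$ below is a quantitative version of the supercriticality condition of \cite{SvH23}.

\begin{proposition}\label{prop ellipsoid}
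Let $0\le j\le N-2$, and let $K$ be a convex body with $B\subset K\subset RB$. Let $Z\subset B$ be an ellipsoid centered at $0$ which contains a $(j+2)$-dimensional ball of radius $1/R$ centered at $0$. Put $\K=(K[N-2-j],Z[j])$. Then for every $f\in\mathcal H$ there is $v\in\R^N$ with
\[
\int(f-\ell_v)^2\,dS_{B,\K}\le C\,\Q_{Z,\K}(f).
\]
\end{proposition}

\begin{proof}
All mixed volumes of bodies contained in $RB$ are at most $C$. In the other direction, if $e_1,\dots,e_s$ are orthonormal and $s+i\le j+2$, then
\begin{equation}\label{eq lower}
V(\bar e_1,\dots,\bar e_s,Z[i],B[N-s-i])\ge c .
\end{equation}
Indeed, $RZ$ contains $i$ orthonormal vectors perpendicular to $e_1,\dots,e_s$. Complete these $s+i$ vectors to an orthonormal basis and use monotonicity. The bound \eqref{eq lower} remains true with $K$ in place of $B$. In particular, $V(Z,Z,\K)\ge c$.

We use induction on $j$, in all dimensions. The case $j=0$ follows from Theorem \ref{thm L2} and \eqref{eq change}. Let $j\ge1$, and write $\K=(Z,\K')$. For $e\in\Sp^{N-1}$ put $\K_e=(\bar e,\K')$. By \eqref{eq lower}, $V(Z,Z,\K_e)\ge c$, so we may define
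\[
\varepsilon=\Q_{Z,\K}(f)^{1/2},\qquad\varepsilon_e=\Q_{Z,\K_e}(f)^{1/2}.
\]

\textbf{Step 1: averaging over projections.}
An ellipsoid is a zonoid, so $h_Z=\int h_{\bar e}\,d\zeta(e)$ for a finite nonnegative measure $\zeta$ on $\Sp^{N-1}$. Its mass is at most $C$ because $h_Z\le1$. By Fubini's theorem, an entry $Z$ in a mixed volume or mixed area measure may be replaced by $\bar e$ and integrated against $\zeta$. By symmetry and \eqref{eq CS},
\[
V(f,Z,\K_e)^2=V(f,\bar e,\K)^2\le C\varepsilon^2 .
\]
Hence $\varepsilon_e^2\le C\varepsilon^2-V(f,f,\K_e)$, and integration gives
\begin{equation}\label{eq average}
\int\varepsilon_e^2\,d\zeta(e)\le C\varepsilon^2-V(f,f,\K)\le C\varepsilon^2 .
\end{equation}
The projection of $Z$ onto $e^\perp$ contains $Z\cap e^\perp$, and hence a $(j+1)$-dimensional ball of radius $1/R$. So the induction hypothesis applies in $e^\perp$ for \emph{every} $e$. By (V2), there is a vector $v_e$ with
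\begin{equation}\label{eq local}
\int(f-\ell_{v_e})^2\,dS_{B,\K_e}\le C\varepsilon_e^2 .
\end{equation}

\textbf{Step 2: comparing two projections.}
Let $e,e'$ be unit vectors. Apply Lemma \ref{lem trace} to $\K_e$ with $(L,M)=(\bar e',B)$. Together with \eqref{eq local} and \eqref{eq CS}, it gives
\[
\int(f-\ell_{v_e})^2\,dS_{\bar e,\bar e',\K'}\le C\varepsilon_e^2 .
\]
The measure here is symmetric in $e,e'$ and has mass at most $C$. Thus $w=v_e-v_{e'}$ satisfies
\[
V(\bar w,\bar e,\bar e',\K')=\int|\ell_w|\,dS_{\bar e,\bar e',\K'}\le C(\varepsilon_e+\varepsilon_{e'}).
\]
Using (V2), and \eqref{eq lower} with $s=3$ and $i=j-1$, we obtain
\begin{equation}\label{eq compatible}
|e\wedge e'\wedge(v_e-v_{e'})|\le C(\varepsilon_e+\varepsilon_{e'}).
\end{equation}

\textbf{Step 3: choosing the translation.}
Since $j+2\ge3$, (V2) and \eqref{eq lower} show that
\[
\iiint|e_1\wedge e_2\wedge e_3|\,d\zeta(e_1)d\zeta(e_2)d\zeta(e_3)\ge c\,V(Z[3],B[N-3])\ge c .
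\]
The integrand is at most $1$ and $\zeta$ has bounded mass. Hence, for a smaller $c$, the triples with $|e_1\wedge e_2\wedge e_3|\ge c$ form a set of measure at least $c$. By \eqref{eq average}, this set contains a triple with $\varepsilon_{e_i}\le C\varepsilon$ for $i=1,2,3$. Fix such a triple, and extend it to a basis of $\R^N$ by an orthonormal basis of its orthogonal complement. The coordinate norms in this basis, on $\R^N$ and on its exterior powers, are within a factor $C$ of the Euclidean norms.

Let $v_i^a$ be the $a$-th coordinate of $v_{e_i}$. By \eqref{eq compatible},
\[
|v_i^a-v_{i'}^a|\le C\varepsilon\qquad\text{for }i,i'\in\{1,2,3\}\text{ and }a\notin\{i,i'\}.
\]
Define $v$ by $v^1=v_2^1$ and $v^a=v_1^a$ for $a\ge2$. Then $|v^a-v_i^a|\le C\varepsilon$ whenever $a\ne i$. That is,
\begin{equation}\label{eq three}
|e_i\wedge(v_{e_i}-v)|\le C\varepsilon,\qquad i=1,2,3 .
\end{equation}

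\textbf{Step 4: gluing.}
For an arbitrary unit vector $e$, let $\omega=e\wedge(v_e-v)$. By \eqref{eq compatible} and \eqref{eq three},
\[
|e_i\wedge\omega|\le|e_i\wedge e\wedge(v_e-v_{e_i})|+|e_i\wedge(v_{e_i}-v)|\le C(\varepsilon_e+\varepsilon),\qquad i=1,2,3 .
\]
Each coordinate $\omega^{ab}$ is, up to sign, a coordinate of $e_i\wedge\omega$ for any $i\in\{1,2,3\}\setminus\{a,b\}$. Therefore $|\omega|\le C(\varepsilon_e+\varepsilon)$. The measure $S_{B,\K_e}$ is concentrated on $\Sp^{N-1}\cap e^\perp$, where $|\ell_{v_e}-\ell_v|\le|\omega|$. So \eqref{eq local} gives
\[
\int(f-\ell_v)^2\,dS_{B,\K_e}\le C(\varepsilon_e^2+\varepsilon^2).
\]
Integrating against $\zeta$ and using \eqref{eq average} finishes the proof.
\end{proof}

\section{Two-sided bounds for the Alexandrov-Fenchel deficit}\label{sec bounds}

In this section $N=n+1$ and $m=n-k$. Except in Section \ref{sec sharp}, constants depend only on $n$. For a convex body $K$ we put $V_i(K)=V(K[i],B[N-i])=I_{n-i}$. With $\K=(K[m],B[k-1])$, we have
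\begin{gather*}
V(B,B,\K)=I_k,\qquad V(K,B,\K)=I_{k-1},\qquad V(K,K,\K)=I_{k-2},\\
S_{B,\K}=S_{n-k},\qquad S_{K,\K}=S_{n-k+1}.
\end{gather*}

\subsection{The shape of bodies with small deficit}
Suppose $K$ has nonempty interior and centroid $0$. Then $-K\subset NK$, and John's theorem applied to $K\cap(-K)$ gives an ellipsoid $\mathcal E$ centered at $0$ with
\begin{equation}\label{eq john}
\mathcal E\subset K\subset N^{3/2}\mathcal E
\end{equation}
(see \cite[\S\S2.3, 10.12]{Sch}). Let $a_1\ge\dots\ge a_N$ be its semi-axes. By (V2), the value of $V_i$ on a box is a constant multiple of the $i$-th elementary symmetric function of the side lengths. Comparing $\mathcal E$ with boxes, we get
\begin{equation}\label{eq size}
c\,a_1\cdots a_i\le V_i(K)\le C\,a_1\cdots a_i .
\end{equation}
The next lemma shows that if the deficit is small, then the $k+1$ shortest axes are comparable.

\begin{lemma}\label{lem shape}
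There is $\eta=\eta(n)>0$ such that $I_kI_{k-2}\ge(1-\eta)I_{k-1}^2$ implies $a_{m+1}\le Ca_N$.
\end{lemma}

\begin{proof}
We will choose $\eta\le\frac12$. The hypothesis reads $V_m(K)V_{m+2}(K)\ge(1-\eta)V_{m+1}(K)^2$, so \eqref{eq size} gives $a_{m+1}\le Ca_{m+2}$. It remains to show that $a_{m+2}\le Ca_N$, and we may assume $m+2\le N-1$.

Let $K'$ be the projection of $K$ onto the hyperplane perpendicular to the shortest axis of $\mathcal E$. Both $K$ and $K'$ lie in $N^{3/2}\mathcal E$, and each lies in the sum of the other and $N^{3/2}a_NB$. Monotonicity, multilinearity and \eqref{eq size} give, for $0\le i\le m+2$,
\begin{equation}\label{eq flatten}
|V_i(K)-V_i(K')|\le C\sum_{s=1}^ia_N^s\,a_1\cdots a_{i-s}\le C\frac{a_N}{a_{m+2}}V_i(K).
\end{equation}

Let $V_i'(K')$ be the analogue of $V_i$ computed within the hyperplane. Intrinsic volumes do not depend on the ambient space \cite[\S4.2]{Sch}. In our normalization this says that $V_i(K')=\gamma_iV_i'(K')$ for $0\le i\le N-1$, where
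\[
\gamma_i=\frac{(N-i)\,|\mathbb B^{N-i}|}{(N-1)\,|\mathbb B^{N-1-i}|}=\frac{2\pi}{N-1}\Big(\int_0^\pi\sin^{N-1-i}x\,dx\Big)^{-1}
\]
and $|\mathbb B^s|$ is the volume of the $s$-dimensional unit ball. By the strict Cauchy-Schwarz inequality, $\gamma_m\gamma_{m+2}\le\vartheta\gamma_{m+1}^2$ for some $\vartheta=\vartheta(n)\in(0,1)$. The Alexandrov-Fenchel inequality in the hyperplane then gives
\[
V_m(K')V_{m+2}(K')\le\vartheta\,V_{m+1}(K')^2 .
\]
Take $\eta=(1-\vartheta)/2$. If $a_N/a_{m+2}$ were below a sufficiently small dimensional constant, \eqref{eq flatten} would give $V_m(K)V_{m+2}(K)<(1-\eta)V_{m+1}(K)^2$, contrary to the hypothesis.
\end{proof}

\subsection{Stability with a dimensional constant}

\begin{proof}[Proof of Theorem \ref{thm stab}]
Put $f=h_K-\rho h_B$ and $M=K+\rho B$. Then
\begin{equation}\label{eq f}
V(f,B,\K)=0,\qquad-V(f,f,\K)=\D_k ,
\end{equation}
and the left-hand side of \eqref{eq stab} is
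\[
J(p)=\int\frac{(f-\ell_p)^2}{h_M}\,dS_{M,\K}.
\]

\textbf{Case 1:} $I_kI_{k-2}<(1-\eta)I_{k-1}^2$. Since $|f|\le h_M$,
\[
J(0)\le V(M,M,\K)=I_{k-2}+2\rho I_{k-1}+\rho^2I_k\le\frac{4I_{k-1}^2}{I_k}\le\frac4\eta\,\D_k .
\]

\textbf{Case 2:} $I_kI_{k-2}\ge(1-\eta)I_{k-1}^2$. The two sides of \eqref{eq stab} scale in the same way, so we may assume $a_N=1$. By Lemma \ref{lem shape} and \eqref{eq size}, we have $a_{m+1}\le C$ and $\rho\le C$. Let $\Phi$ be the symmetric positive definite matrix with $\Phi\mathcal E=B$, and set
\[
\tilde K=\Phi K,\quad Z=\Phi B,\quad\tilde M=\Phi M,\quad\tilde\K=(\tilde K[m],Z[k-1]),\quad\tilde f=f\circ\Phi .
\]
By \eqref{eq john}, $B\subset\tilde K\subset N^{3/2}B$. The semi-axes $1/a_i$ of $Z$ are at most $1$, and $N-m=k+1$ of them are at least $1/C$. Hence Proposition \ref{prop ellipsoid} applies with $j=k-1$ and with $R$ depending only on $n$. By (V1) and \eqref{eq f},
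\[
\Q_{Z,\tilde\K}(\tilde f)=-V(\tilde f,\tilde f,\tilde\K)=\D_k\det\Phi .
\]
So there is $v$ with $\int(\tilde f-\ell_v)^2dS_{B,\tilde\K}\le C\D_k\det\Phi$. Since $\tilde M=\tilde K+\rho Z$ satisfies $B\subset\tilde M\subset CB$, Lemma \ref{lem trace} applied to the pair $(\tilde M,B)$ gives
\[
\int\frac{(\tilde f-\ell_v)^2}{h_{\tilde M}}\,dS_{\tilde M,\tilde\K}\le\int(\tilde f-\ell_v)^2\,dS_{\tilde M,\tilde\K}\le C\D_k\det\Phi .
\]
Let $p=\Phi^{-1}v$. The integrand on the left is the composition of the $1$-homogeneous function $(f-\ell_p)^2/h_M$ with $\Phi$. By (V1), the left-hand side equals $J(p)\det\Phi$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(ii)]
For $t=\rho$, the identity \eqref{eq identity} reads $E_k(Y_{p,\rho})=\D_k+J(p)$. The nonnegative quadratic polynomial $J$ attains its minimum, and this minimum is at most $C\D_k$ by Theorem \ref{thm stab}.
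\end{proof}

\subsection{Comparison with the earlier upper bounds}

\begin{proof}[Proof of Corollary \ref{cor converse}]
Place the origin at the centroid. Then $u\le d$, and $\rho\le d$ because $\rho$ is the average of $u$ with respect to $H_k\,d\mu$. Thus $\rho/(u+\rho)\ge\rho/(2d)$, and Theorem \ref{thm stab} provides $p$ with
\begin{equation}\label{eq unweighted}
\int_\Sigma(u_p-\rho)^2H_k\,d\mu\le C\frac d\rho\,\D_k .
\end{equation}
Substituting this in Theorem A gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor hurwitz}]
Expanding the square shows that
\begin{equation}\label{eq G}
G:=\int_\Sigma\frac{(H_{k-1}-\rho H_k)^2}{H_k}\,d\mu=\mathcal N_k-\D_k .
\end{equation}
By \eqref{eq moments}, $\D_k=\int_\Sigma(u_p-\rho)(\rho H_k-H_{k-1})\,d\mu$. The Cauchy-Schwarz inequality and \eqref{eq unweighted} give $\D_k^2\le C\frac d\rho\D_kG$, so $\D_k\le C\frac d\rho G$. Hence $\mathcal N_k\le(C+1)\frac d\rho G$. Inserting this lower bound for $G$ in $\D_k=\mathcal N_k-G$ completes the proof.
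\end{proof}

\subsection{Sharpness}\label{sec sharp}

\begin{proposition}\label{prop sharp}
Let $1\le k\le n-1$. There are smooth closed convex hypersurfaces $\Sigma_L$ with $H_k>0$ and constants $c,C>0$ such that, for all large $L$,
\[
cL\le\frac d\rho\le CL,\qquad\min_pE_k\big((X-p)^T\big)\ge cL\,\D_k>0,\qquad\D_k\ge\Big(1-\frac CL\Big)\mathcal N_k .
\]
Consequently, $\rho/d$ cannot be replaced by a function of $\rho/d$ of larger order at $0$ in either Corollary \ref{cor converse} or Corollary \ref{cor hurwitz}.
\end{proposition}

\begin{proof}
Fix a smooth, origin-symmetric convex hypersurface of revolution $\Sigma_0$ about the $x_1$-axis which is spherical near its poles and agrees with $\R\times\Sp^{n-1}$ near $\{x_1=0\}$. Cut it along $\{x_1=0\}$, move the halves apart, and insert $[-L,L]\times\Sp^{n-1}$ to obtain $\Sigma_L$. At least $n-1$ principal curvatures are positive at each point, so $H_k>0$.

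On the cylinder, $H_j=(n-j)/n$ for $0\le j\le n$. With $b=2L|\Sp^{n-1}|/n$, we get $I_j(\Sigma_L)=I_j(\Sigma_0)+(n-j)b$, and this also holds for $j=-1$. Since $m\ge1$,
\[
\rho=\frac{m+1}m+O(L^{-1}),\qquad\D_k=\frac bm+O(1),\qquad d=2L+O(1).
\]
By central symmetry, $\int_{\Sigma_L}(u_p-\rho)^2H_k\,d\mu$ is smallest at $p=0$. Keeping only the two end pieces in Theorem A, we find for every $p$ that
\[
E_k\big((X-p)^T\big)\ge\int_{\Sigma_0}\big(u+L|\nu_1|-\rho\big)^2H_k\,d\mu\ge cL^2 .
\]
Finally, $H_{k-1}-\rho H_k=O(L^{-1})$ on the cylinder, and the end pieces have fixed shape. So \eqref{eq G} gives $\mathcal N_k-\D_k=O(1)$, while $\mathcal N_k\ge\D_k\ge cL$.
\end{proof}

\section{Generalizations}\label{sec general}

The deficit of the general Alexandrov-Fenchel inequality also admits a two-sided integral bound. Here the constant depends on the eccentricity of the other bodies, but not on $K$ or on any curvature bound.

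\begin{theorem}
Let $K$, $L$ and the entries of $\K=(K_1,\dots,K_{N-2})$ be $C^\infty_+$ convex bodies in $\R^N$, with $B\subset L\subset RB$ and $B\subset K_i\subset RB$. Put
\[
\D=\frac{V(K,L,\K)^2}{V(L,L,\K)}-V(K,K,\K),\qquad s_v=\frac{h_K-\ell_v}{h_L}.
\]
Then
\[
\D\le\min_v\int_{\Sp^{N-1}}h_L^2\,\mathsf T_\K(\nabla s_v,\nabla s_v)\,d\theta\le C(N,R)\,\D .
\]
\end{theorem}

\begin{proof}
Let $f=h_K-ah_L$, where $a=V(K,L,\K)/V(L,L,\K)$. Then $\Q_{L,\K}(f)=-V(f,f,\K)=\D$. By \eqref{eq picone} with $g=f-\ell_v$ and $\phi=h_L$, the integral in the statement equals
\[
\D+\int\frac{(f-\ell_v)^2}{h_L}\,dS_{L,\K},
\]
which proves the first inequality. By Theorem \ref{thm L2} and \eqref{eq change}, there is $v$ with $\int(f-\ell_v)^2dS_{B,\K}\le C\D$. Since $h_L\ge1$, Lemma \ref{lem trace} with $M=B$ gives the second inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bol} G. Bol, \emph{Beweis einer Vermutung von H. Minkowski}, Abh. Math. Sem. Univ. Hamburg \textbf{15} (1943), 37--56.

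\bibitem{Gro} H. Groemer, \emph{Geometric applications of Fourier series and spherical harmonics}, Cambridge University Press, 1996.

\bibitem{KLP} K.-K. Kwong, H. Lee and J. Pyo, \emph{Weighted Hsiung-Minkowski formulas and rigidity of umbilical hypersurfaces}, Math. Res. Lett. \textbf{25} (2018), 597--616.

\bibitem{KPW} K.-K. Kwong, S. Parkins and G. Wheeler, \emph{Heintze-Karcher and reverse Alexandrov-Fenchel inequalities via focal geometry}, arXiv:2603.23946.

\bibitem{KW} K.-K. Kwong and Y. Wei, \emph{Upper bounds for the Alexandrov-Fenchel deficit via integral formulas}, arXiv:2503.15884.

\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn-Minkowski theory}, second expanded edition, Cambridge University Press, 2014.

\bibitem{SvH19} Y. Shenfeld and R. van Handel, \emph{Mixed volumes and the Bochner method}, Proc. Amer. Math. Soc. \textbf{147} (2019), 5385--5402.

\bibitem{SvH22} Y. Shenfeld and R. van Handel, \emph{The extremals of Minkowski's quadratic inequality}, Duke Math. J. \textbf{171} (2022), 957--1027.

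\bibitem{SvH23} Y. Shenfeld and R. van Handel, \emph{The extremals of the Alexandrov-Fenchel inequality for convex polytopes}, Acta Math. \textbf{231} (2023), 89--204.

\bibitem{XZ} G. Xiong and D. Zou, \emph{The equality cases of the Aleksandrov-Fenchel inequality}, arXiv:2612.11359.

\end{thebibliography}

\end{document}
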